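# Maximum modulus sets with exactly prescribed discontinuities and two singular values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<r_1<r_2<\dots\to\infty$. We construct an entire function with only two singular values whose maximum modulus set has a discontinuity at each $r_n$ and at no other radius. In fact we prescribe the whole maximum modulus set. The function has finite order whenever $(r_n)$ has finite exponent of convergence. We also determine the infimum of the orders with which the prescribed set can be realised, among all entire functions and in the Eremenko–Lyubich class. This strengthens two theorems of Pardo-Simón and Sixsmith and answers their question about order zero.

## 1. Introduction

For an entire function $f$, let $M(r,f)=\max_{|z|=r}|f(z)|$, let $\rho(f)$ be the order, and let
$$\mathcal M(f)=\{z:|f(z)|=M(|z|,f)\}.$$
A point $z\ne0$ is a *discontinuity of $\mathcal M(f)$ at $r=|z|$* if it is a point of least modulus in its component of $\mathcal M(f)$. The *singular values* of $f$ are the points in the closure of the set of critical values and finite asymptotic values. The Eremenko–Lyubich class $\mathcal B$ consists of the transcendental entire functions with a bounded set of singular values.

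### Known results

Hardy [H] found a function with infinitely many discontinuities, and Tyler [T] found one for which $\mathcal M(f)$ has infinitely many isolated points. Both have infinite order. To my knowledge, the best result on prescribing infinitely many discontinuities is the following.

**Theorem (Pardo-Simón and Sixsmith [PS1]).** *For every increasing sequence $r_n\to\infty$ of positive numbers there is $f\in\mathcal B$ such that $\mathcal M(f)$ has a discontinuity at each $r_n$. If $r_{n+1}>Cr_n$ for some $C>1$, then $f$ can be taken of finite order.*

This theorem does not exclude further discontinuities, and it gives no explicit order. Its authors ask whether a transcendental function of order zero can have even one discontinuity.

In [PS2] they prescribe finitely many discontinuities or isolated points for polynomials, again without excluding others. In [PS3] they show that any sequence $z_n\to\infty$ with distinct moduli is contained in $\mathcal M(f)$ for some $f\in\mathcal B$, of finite order under geometric separation. That theorem allows arbitrary arguments, which we do not treat, but it makes no assertion about discontinuities.

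### New results

Let $0=r_0<r_1<r_2<\dots\to\infty$ and let $\sigma_0,\sigma_1,\ldots\in\{\pm1\}$. We call
$$E=\{\pm r_n:n\ge1\}\cup\bigcup_{n\ge0}\sigma_n[r_n,r_{n+1}]$$
a *Hardy set*. Its *exponent* is $\lambda=\inf\{s>0:\sum_{n\ge1} r_n^{-s}<\infty\}\in[0,\infty]$.

The discontinuities of $E$ are exactly the points $-\sigma_{n-1}r_n$, $n\ge1$. So there is one at each $r_n$, and there are no others. The $n$th one is an isolated point precisely when $\sigma_n=\sigma_{n-1}$.

**Theorem 1.** *For every Hardy set $E$ there is a transcendental entire function $f$ with $\mathcal M(f)=E$ whose critical values are exactly $\pm1$ and which has no finite asymptotic value.*

*If $\lambda<\infty$, we can also arrange that $\log M(r,f)=O(r^k)$, where $k$ is the least odd integer greater than $4\lambda$.*

**Theorem 2.** *Let $E$ be a Hardy set with exponent $\lambda$.*

*(a) Every entire $f$ with $\mathcal M(f)=E$ is transcendental and has $\rho(f)\ge\lambda$. Equality is attained.*

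*(b) Every $f\in\mathcal B$ with $\mathcal M(f)=E$ has at least two singular values and has $\rho(f)\ge\max\{1,\lambda\}$. Every non-integer real number $\rho>\max\{1,\lambda\}$ is the order of such a function.*

Theorem 1 improves the theorem of [PS1] in three ways at once.

* The bounded singular set is reduced to two points.
* The whole of $\mathcal M(f)$ is prescribed. There are no extra discontinuities, and we may choose which ones are isolated points. For example, $\mathcal M(f)=(-\infty,0]\cup\{r_1,r_2,\dots\}$ is possible.
* Finite order needs no separation, only $\lambda<\infty$. By Theorem 2 this condition is also necessary for realising $E$. Geometric separation implies $\lambda=0$, and we then get order $1$, the least possible for $E$ in $\mathcal B$.

Theorem 2(a) answers the question about order zero. Its proof shows that
$$3(1+z^2)^3\prod_{n\ge1}(1+4^{-n}z^2)+z^3\prod_{n\ge1}(1-4^{-n}z^2)$$
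has order zero and has discontinuities exactly at $2,4,8,\dots$.

The lower bounds in Theorem 2 concern functions with $\mathcal M(f)=E$, not all functions with discontinuities at the radii $r_n$. We do not claim that $k$ is optimal when $\lambda\ge1/4$.

### Method and notation

As in [H] and [PS2], a small term that breaks the symmetry $z\mapsto-z$ decides which half of the real axis carries the maximum. The main difficulty is to keep the infinitely many exact equalities $|f(r_n)|=|f(-r_n)|$ with only two singular values.

We round the critical values of an auxiliary function, one at a time, into a discrete set. Each correction preserves the equalities and the values already rounded. We then collapse the discrete set to two points by composition. The rounding is inspired by sigma-delta quantisation with sparse filters (see [DGK]). Collapsing critical values by composition is an idea of Belyi [B].

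An entire function is *real* if it is real on $\mathbb R$. Fix an even real entire function $P$ with $P(0)=\sigma_0$ whose zeros are exactly the points $\pm r_n$, $n\ge1$. These zeros are to be simple if $\sigma_n\ne\sigma_{n-1}$ and double otherwise. Then $P$ has sign $\sigma_n$ on $(r_n,r_{n+1})$. If $\lambda<\infty$, we take $\sigma_0P$ to be the canonical product in $z^2$, so that $\rho(P)=\lambda$.

Clearly $\mathcal M(g)=E$ if the following two conditions hold for every $r>0$.

* **(M1)** $|g(z)|<\max\{|g(r)|,|g(-r)|\}$ for all non-real $z$ with $|z|=r$.
* **(M2)** $|g(r)|-|g(-r)|$ has the same sign (positive, zero or negative) as $P(r)$.

## 2. Proof of Theorem 2

We use three classical facts.

* **(F1)** If $f\in\mathcal B$ and $R$ is large, then the components of $\{|f|>R\}$ are simply connected [EL, §2].
* **(F2)** If $\rho(f)<\infty$, then $f$ has finitely many asymptotic values, and $\{|f|>R\}$ has at most $\max\{1,2\rho(f)\}$ components. This is the Denjoy–Carleman–Ahlfors theorem [GO, Ch. 5].
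* **(F3)** For $0<p<1$ and $\delta>0$, we have $\log\prod_{n\ge1}(1+\zeta n^{-1/p})\sim\pi\zeta^p/\sin\pi p$ as $\zeta\to\infty$, uniformly in $|\arg\zeta|\le\pi-\delta$ [L, Lecture 12].

### Lower bounds

Suppose $\mathcal M(f)=E$, and put $f^*(z)=\overline{f(\bar z)}$. The entire function $f(z)f^*(z)-f(-z)f^*(-z)$ vanishes at every $r_n$, but not on $(0,r_1)$. Hence $f$ is transcendental and $\rho(f)\ge\lambda$.

On $\sigma_0(0,r_1)$ the angular derivative of $|f|$ vanishes, so $f'/f$ is real there. After multiplying by a unimodular constant, we may therefore assume that $f$ is real.

Now let $f\in\mathcal B$, and take $R>|f(0)|$ as in (F1). For large $n$, both $\pm r_n$ lie in $\{|f|>R\}$. Suppose they lie in the same component. This component is symmetric in $\mathbb R$ and omits $0$. A path in it from $r_n$ to $-r_n$, together with its reflection, forms a closed curve with odd winding number about $0$. This contradicts (F1). So there are at least two components, and $\rho(f)\ge1$ by (F2).

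A transcendental entire function with at most one singular value has the form $a+be^{cz}$. If it is real, then $c$ is real, so $|f(r)|\ne|f(-r)|$ for large $r$. Its maximum modulus set is therefore not $E$.

### A function of order $\lambda$

Let $q_\pm(z)=3(1+z^2)^3\pm z^3$. Both polynomials are positive on $\mathbb R$. We claim that
$$|q_\pm(re^{i\theta})|<q_\pm(r)\qquad(r>0,\ 0<|\theta|\le\pi/2).\tag{1}$$
Put $z=re^{i\theta}$, $w=z+1/z$ and $A=r+1/r\ge2$. Then $q_\pm(z)=z^3(3w^3\pm1)$ and $|w|^2=A^2-4\sin^2\theta$. Hence $A^6-|w|^6\ge4A^4\sin^2\theta\ge8A^3\sin^2\theta$. Also
$$0\le A^3-\operatorname{Re}w^3=(r^3+r^{-3})(1-\cos3\theta)+3A(1-\cos\theta)\le9A^3(1-\cos\theta)\le9A^3\sin^2\theta .$$
Therefore
$$r^{-6}\big(q_\pm(r)^2-|q_\pm(z)|^2\big)=9(A^6-|w|^6)\pm6(A^3-\operatorname{Re}w^3)\ge18A^3\sin^2\theta,$$
which proves (1).

Write $P(z)=\sum p_nz^{2n}$ and define
$$h(z)=3(1+z^2)^3\sum_{n\ge0}|p_n|z^{2n}+z^3P(z).$$
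This is a sum of terms $|p_n|z^{2n}q_\pm(z)$ with $p_0\ne0$. So $h>0$ on $\mathbb R$, and (1) together with $q_\pm(-z)=q_\mp(z)$ gives (M1). Since $h(r)-h(-r)=2r^3P(r)$, (M2) holds too. Thus $\mathcal M(h)=E$.

The order depends only on the moduli of the Taylor coefficients, so $\rho(h)\le\lambda$. This proves (a).

### Functions in $\mathcal B$

Let $\rho>\max\{1,\lambda\}$ be a non-integer and let $m=\lfloor\rho\rfloor$, so that $m<\rho<2m$. Choose $\rho',\theta_0,\theta_1$ with
$$\max\{m,\lambda\}<\rho'<\rho,\qquad \frac{\pi}{2\rho}<\theta_0<\theta_1<\frac\pi{2\rho'} .$$
Put
$$V_s(z)=\prod_{n\ge1}\big(1+z^{2m}n^{-2m/s}\big),\qquad f=V_\rho\cdot(V_{\rho'}+h).$$
For $|z|=r$ we have $|f(z)|\le V_\rho(r)(V_{\rho'}(r)+|h(z)|)$, with equality for real $z$. Hence $\mathcal M(f)=\mathcal M(h)=E$.

Let $\xi^{2m}=1$. By (F3), in $|\arg z|\le\theta_1$ we have $h(\xi z)/V_{\rho'}(z)\to0$, and so $\log f(\xi z)\sim\alpha z^\rho$ there, with $\alpha>0$. It follows that $\rho(f)=\rho$. Cauchy's estimate shows that $f'(\xi z)\ne0$ for large $z$ with $|\arg z|\le\theta_0$.

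For large $z$ with $\theta_0\le|\arg z|\le\pi/(2m)$ we have
$$|V_\rho(z)|\le|V_\rho(|z|e^{i\theta_0})|\le\exp(-c|z|^\rho)$$
with $c>0$, because $\cos\rho\theta_0<0$. So $f(\xi z)\to0$ in this region.

Thus the critical values of $f$ are bounded, and $f\in\mathcal B$ by (F2). ∎

## 3. Three lemmas

We first record a fact about nonconstant entire functions $F$ and $g$. Every critical value of $F\circ g$ is a critical value of $F$ or the $F$-image of a critical value of $g$. Moreover, if neither $F$ nor $g$ has a finite asymptotic value, then neither does $F\circ g$.

To see the second statement, suppose $F\circ g\to a\in\mathbb C$ along a curve tending to $\infty$. The limit set of $g$ along the curve is a connected subset of $F^{-1}(a)\cup\{\infty\}$, hence one point. If this point is finite, it is an asymptotic value of $g$. Otherwise $a$ is an asymptotic value of $F$.

Call an entire function $\beta$ *admissible* if it is odd, has nonnegative Taylor coefficients, has critical values exactly $\pm i$, and has no finite asymptotic value. Put $T_\beta=\beta^{-1}(\{\pm i\})$. This set is closed and symmetric in $\mathbb R$. A set $T$ is *$\eta$-dense in $X$* if every point of $X$ is within distance $\eta$ of $T$.

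**Lemma 3.** *Let $\eta>0$.*

*(a) There is an admissible $\beta$ such that $T_\beta$ is $\eta$-dense in $\mathbb C$.*

*(b) There is an admissible polynomial $\beta$ such that $T_\beta$ is $\eta$-dense in $\{|w|\le2\}$ and contains $\pm i/2$.*

*(c) Let $\beta$ be admissible. Let $g$ be a real entire function with $\mathcal M(g)\subset\mathbb R$, with no finite asymptotic value, and with all critical values in $T_\beta$. Then $f=i\,\beta\circ g$ has critical values exactly $\pm1$, has no finite asymptotic value, and satisfies $\mathcal M(f)=\mathcal M(g)$.*

*Proof.* The set
$$\Lambda=\{\zeta:\sinh\zeta\in i(2\mathbb Z+1)\}=\{\pm\operatorname{arccosh}(2p+1)+i\pi(q+\tfrac12):p,q\in\mathbb Z,\ p\ge0\}$$
is $2$-dense in $\mathbb C$.

(a) The function $\sinh$ is admissible, and $\sinh(\pm i\pi/2)=\pm i$. Hence $\beta(w)=\sinh\big(\frac\pi2\sinh(2w/\eta)\big)$ is admissible, and $T_\beta=\frac\eta2\Lambda$.

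(b) For odd $n$, let $S_n$ be the polynomial with $S_n(\sinh\zeta)=\sinh n\zeta$, that is,
$$S_n(w)=nw\prod_{1\le p<n/2}\Big(1+\frac{w^2}{\sin^2(\pi p/n)}\Big).$$
It is admissible for $n\ge3$. For odd $m\ge3$ put $s_m=\sin(\pi/2m)$. Since $S_m(\pm is_m)=\pm i$, the polynomial $\beta_{n,m}(w)=S_m(s_mS_n(w))$ is admissible.

Fix an odd multiple $n$ of $3$ so large that a finite subset of $\sinh(\Lambda/n)$ is $\eta/2$-dense in $\{|w|\le2\}$. As $m\to\infty$, we have $\beta_{n,m}\to\sinh(\frac\pi2S_n)$ locally uniformly. The limit takes the values $\pm i$ on $\sinh(\Lambda/n)$. Hurwitz's theorem now gives the required density for large $m$. Finally, $S_n(i/2)=i\sin(n\pi/6)=\pm i$, so $\pm i/2\in T_{\beta_{n,m}}$.

(c) An omitted value is asymptotic, so $g$ is surjective. The statements on singular values now follow from the fact above. We have $|\beta(w)|\le\beta(|w|)$, with equality for real $w$, and $\beta$ is strictly increasing on $[0,\infty)$. Since $g$ is real on $\mathcal M(g)$, it follows that $\mathcal M(f)=\mathcal M(g)$. ∎

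**Lemma 4 (rounding critical values).** *Let $G$ be a real entire function, $T\subset\mathbb C$ a closed set, and $\eta>0$. Let $\Delta_1,\Delta_2,\dots$ be disjoint closed discs in the upper half-plane. Let $w_j\ge0$ be functions on $\mathbb C$ such that $W(z)=\sum_{j\ge1}(w_j(z)+w_j(\bar z))$ is locally bounded. Put*
$$\mathcal U=\{g\text{ real entire}:|g-G|\le\eta W\}.$$
*Assume the following for every $g\in\mathcal U$ and every $j\ge1$.*

1. *$g'$ has exactly one zero $c_j=c_j(g)$ in $\Delta_j$. It is simple and lies in the interior.*
2. *$\operatorname{dist}(g(c_j),T)\le\eta$.*
3. *There is an entire $\chi$ with $|\chi|\le w_j$, $\chi(c_j)=1$, $\chi(\bar c_j)=0$, and $\chi(c_p)=\chi(\bar c_p)=0$ for $1\le p<j$.*

*Then some $g\in\mathcal U$ satisfies $g(c_j(g))\in T$ for all $j$.*

*Proof.* By Montel's theorem, $\mathcal U$ is compact for locally uniform convergence. By Hurwitz's theorem, $c_j(g)$ and $v_j(g)=g(c_j(g))$ are continuous on $\mathcal U$. Define the compact set $\mathcal U_j\subset\mathcal U$ by replacing $W$ with its $j$th partial sum.

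We construct $g_j\in\mathcal U_j$ with $v_p(g_j)\in T$ for all $p\le j$, starting from $g_0=G$. Any limit point of $(g_j)$ then proves the lemma.

Given $g_{j-1}$, choose $\gamma$ with $|\gamma|\le\eta$ and $v_j(g_{j-1})+\gamma\in T$. Fix $N$ and put $h_0=g_{j-1}$. For $0\le s<N$, let $\chi_s$ be given by assumption 3 for $h_s$ and $j$, and put
$$u_s(z)=\gamma\chi_s(z)+\overline{\gamma\chi_s(\bar z)},\qquad h_{s+1}=h_s+u_s/N .$$
The function $u_s$ is real, and $|u_s(z)|\le\eta(w_j(z)+w_j(\bar z))$. By induction on $s$, all the functions $h_s+tu_s$ with $0\le t\le1/N$ lie in $\mathcal U_j$.

Let $p\le j$. By construction $u_s(c_p(h_s))=\gamma\delta_{pj}$, where $\delta_{pj}$ is Kronecker's symbol. The critical points are simple, so they depend smoothly on $t$, and
$$\frac d{dt}v_p(h_s+tu_s)=u_s\big(c_p(h_s+tu_s)\big)=\gamma\delta_{pj}+o(1)\qquad(N\to\infty).$$
The error is uniform in $s$ and in $t\in[0,1/N]$. Indeed, $c_p$ is uniformly continuous on $\mathcal U$, and the $u_s$ lie in a fixed locally bounded family, which is equicontinuous on $\Delta_p$.

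Integrating and summing over $s$ gives $v_p(h_N)=v_p(g_{j-1})+\gamma\delta_{pj}+o(1)$. Let $g_j$ be a limit point of the functions $h_N$ as $N\to\infty$. ∎

The last lemma keeps the maximum on the real axis. It is a quantitative relative of [PS2, Lemma 2.2].

**Lemma 5.** *For each $a>0$ there is $\kappa_0>0$ with the following property. Let $B=(1+az^2)\tilde B$, where $\tilde B$ is even and entire with nonnegative Taylor coefficients and $\tilde B(0)>0$. Let $H(z)=\int_0^zB$, and let $g$ be real entire. Suppose that for every $r>0$ there is $\delta\in(0,1]$ with*
$$B(re^\delta)\le3B(r),\qquad M(re^{2\delta},g-H)\le\kappa_0\,\delta^3r^3(1+r)^{-4}B(r).$$
*Then $g$ satisfies (M1), and $|g(r)|-|g(-r)|=g(r)+g(-r)$ for $r>0$.*

*Proof.* Put $\kappa=4ar^2/(1+ar^2)^2\le1$. The factor $1+az^2$ gives
$$|B(re^{i\theta})|^2\le B(r)^2(1-\kappa\sin^2\theta).$$
Choose $\kappa_0$ so that $18\kappa_0r^2(1+r)^{-4}\le\kappa$ for all $r$. Cauchy's estimate on discs of radius $r\delta$ gives $M(re^\delta,g'-B)\le\tau B(r)$, where $\tau=\kappa\delta^2/18<1$. In particular $g'(r)>0$.

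The function
$$\varphi(\theta)=g'(re^{i\theta})g'(re^{-i\theta})-B(re^{i\theta})B(re^{-i\theta})$$
is even and entire, and $|\varphi|\le7\tau B(r)^2$ for $|\operatorname{Im}\theta|\le\delta$. Hence $\varphi'(0)=0$, and $|\varphi''|\le14\tau\delta^{-2}B(r)^2$ on $\mathbb R$. Since $7\pi^2/4<18$, for $0<|\theta|\le\pi/2$ we get
$$|\varphi(\theta)-\varphi(0)|\le7\tau\delta^{-2}B(r)^2\theta^2<\kappa B(r)^2\sin^2\theta .$$
Thus $|g'(re^{i\theta})|^2=|B(re^{i\theta})|^2+\varphi(\theta)<B(r)^2+\varphi(0)=g'(r)^2$.

Letting $r\to0$ in the hypothesis gives $g(0)=0$. Integration along rays now yields $|g(re^{i\theta})|<g(r)$. The same argument applied to $-g(-z)$ yields $|g(-re^{i\theta})|<-g(-r)$. ∎

## 4. Proof of Theorem 1 when $\lambda<\infty$

In Steps 1–4 we assume $\lambda<1/4$. Write $x=\operatorname{Re}z$. For $j\in\mathbb Z$ put $a_j=\pi i(j-\frac12)$ and $\Delta_j=\{|z-a_j|\le\frac12\}$, so that $\bar a_j=a_{1-j}$. Positive constants $c,C$ may depend on $E$, but not on $z$, $j$ or $g$.

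### Step 1. A neighbourhood of $\sinh$

Put
$$\omega(z)=\min\{1,|z|^4\}\,e^{|x|}(1+|x|)^{-4},\qquad\mathcal V=\{g\text{ real entire}:|g-\sinh|\le\varepsilon_0\omega\}.$$
If the absolute constant $\varepsilon_0\le1/4$ is small enough, every $g\in\mathcal V$ has the following properties.

(i) *The zeros of $g'$ are simple. There is one, $c_j$, in the interior of each $\Delta_j$, and there are no others. Also $|g(c_j)|\le2$, $|g''(c_j)|\ge\frac12$ and $|g'(z)|\le Ce^{|x|}$.*

By Cauchy's estimates, $g-\sinh$ and its first two derivatives are at most $C\varepsilon_0e^{|x|}$ in modulus. Outside the interiors of the discs we have $|\cosh z|\ge ce^{|x|}$, so Rouché's theorem applies. On the discs we have $\cos\frac12\le|\sinh z|\le\cosh\frac12$.

(ii) *$g$ has no finite asymptotic value.*

We have $|g(z)|\to\infty$ uniformly as $|x|\to\infty$. So a curve tending to $\infty$ on which $g$ is bounded must cross the horizontal lines through $a_j$ for all large positive $j$ or all large negative $j$. On the line through $a_j$ we have $\sinh z=i(-1)^{j-1}\cosh x$, and so $(-1)^{j-1}\operatorname{Im}g\ge\frac12$. Hence $g$ has no limit on the curve.

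(iii) *Lemma 5 applies to $g$, with $B=\cosh$ and $a=4/\pi^2$.*

Take $\delta=1/(4+4r)$. Then $re^{2\delta}\le r+1$, so $\cosh(re^\delta)\le3\cosh r$. Also $\omega(z)\le Cr^3(1+r)^{-7}\cosh r$ for $|z|\le re^{2\delta}$.

### Step 2. Localised corrections

Let
$$D(y)=\prod_{l\ge1}\Big(1-\frac y{l^4}\Big)=\frac{\sin\pi\zeta\,\sinh\pi\zeta}{(\pi\zeta)^2},\qquad y=\zeta^4 .$$
For each $d>0$ there is $c(d)>0$ such that
$$|D(y)|\le e^{2\pi|y|^{1/4}}\ \text{ for all }y,\qquad|D(y)|\ge c(d)\,e^{2|y|^{1/4}}\ \text{ if }\operatorname{dist}(y,\mathbb Z)\ge d.\tag{2}$$
The upper bound is clear. For the lower bound, choose $|\arg\zeta|\le\pi/4$. Then $|\sinh\pi\zeta|\ge\sinh(\pi|\zeta|/\sqrt2)$ and $|\sin\pi\zeta|\ge2\operatorname{dist}(\zeta,\mathbb Z)\ge\frac d2(1+|\zeta|)^{-3}$. Now use $\pi/\sqrt2>2$.

For $g\in\mathcal V$ and $j\ge1$ put
$$D_j(z)=(z-c_j)\prod_{l\ge1}\frac{c_{j+l^4}-z}{c_{j+l^4}-c_j},\qquad\phi_j(z)=\frac{g'(z)}{g''(c_j)D_j(z)} .$$
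Then $\phi_j$ is entire, $\phi_j(c_j)=1$, and $\phi_j(c_p)=0$ for all integers $p<j$. We claim that, for an absolute constant $C_0$,
$$|\phi_j(z)|\le C_0\exp\big(|x|-|z-a_j|^{1/4}\big)\qquad(z\in\mathbb C).\tag{3}$$

First let $|z-a_p|\ge1$ for all $p$. Put $y=(z-a_j)/(\pi i)$, so that $\operatorname{dist}(y,\mathbb Z)\ge1/\pi$. Then
$$\left|\frac{c_{j+l^4}-z}{c_{j+l^4}-c_j}\right|\ge\frac{\pi|l^4-y|-\frac12}{\pi l^4+1}\ge\Big|1-\frac y{l^4}\Big|\exp\Big(-\frac1{\pi|l^4-y|}-\frac1{\pi l^4}\Big).$$
If $l_0$ minimises $|l^4-y|$, then $|l^4-y|\ge\frac12|l^4-l_0^4|\ge\frac12|l-l_0|^4$. So $\sum_l|l^4-y|^{-1}$ is bounded by an absolute constant. With (2) this gives
$$|D_j(z)|\ge c|D(y)|\ge c\exp(|z-a_j|^{1/4}).$$
By (i), (3) follows for these $z$. It extends to the disjoint discs $|z-a_p|\le1$ by the maximum principle, since the right side of (3) varies by a bounded factor on each of them.

### Step 3. Imposing the zeros

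Put
$$b=\pi/6,\qquad Q(z)=z^4(1+z^2/b^2)P(z),\qquad\mu_j=\min_{\Delta_j}|Q| .$$
Here $\sigma_0P$ is a product of factors $1-z^2/r_n^2$. If $\zeta\in\Delta_j$, then $|\zeta|>1.07$ and $\operatorname{Re}\zeta^2<0$. So every factor of $Q(\zeta)$ has modulus at least $1$, and $\mu_j\ge1$.

Every zero $\xi$ of $Q$ satisfies $|\zeta-\xi|\ge\frac12\max\{1,|\xi|\}$ for $\zeta\in\Delta_j$. Hence
$$\left|\frac{Q(z)}{Q(\zeta)}\right|\le\prod_\xi\Big(1+\frac{2|z-\zeta|}{\max\{1,|\xi|\}}\Big).$$
The right side is a canonical product in $|z-\zeta|$ of order $\lambda<1/4$. Therefore
$$|Q(z)|/\mu_j\le C\exp\big(\tfrac14|z-a_j|^{1/4}\big).\tag{4}$$

Define
$$w_j(z)=C_0\frac{|Q(z)|}{\mu_j}\exp\big(|x|-|z-a_j|^{1/4}\big),\qquad W(z)=\sum_{j\in\mathbb Z}w_j(z)=\sum_{j\ge1}\big(w_j(z)+w_j(\bar z)\big).$$
Since $\bar c_p=c_{1-p}$, the function $\chi=Q\phi_j/Q(c_j)$ satisfies assumption 3 of Lemma 4.

We have $|z-a_j|\ge|x|$ and $\sum_j\exp(-\frac14|z-a_j|^{1/4})\le C$. Using $\mu_j\ge1$ and (4) in turn, we obtain
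$$W(z)\le C\min\{|Q(z)|,1\}\exp\big(|x|-\tfrac12|x|^{1/4}\big).\tag{5}$$
In particular $W\le C\omega$.

### Step 4. Rounding

Fix a positive integer $L$ with $4\pi(\pi L)^{-1/4}<\frac12$, and put
$$K(z)=\frac{\sinh z}{z\,D\big(\frac z{\pi iL}\big)D\big(-\frac z{\pi iL}\big)} .$$
This function is even, real and entire, and it is positive on $\mathbb R$. By (2),
$$K(x)\ge c\exp\big(|x|-\tfrac12|x|^{1/4}\big)\ \ (x\in\mathbb R),\qquad|K(z)|\le C\exp\big(|x|-c|z|^{1/4}\big)\ \ (z\in\mathbb C).$$
The second bound holds first where $\operatorname{dist}(z,\pi i\mathbb Z)\ge1$, and then everywhere by the maximum principle. Since $\rho(Q)<1/4$, it gives $|QK|\le C\omega$. The first bound and (5) give $W\le C|Q|K$ on $\mathbb R$.

Choose $\varepsilon>0$, and then $\eta>0$, so small that
$$\varepsilon|QK|+\eta W\le\varepsilon_0\omega\ \text{ on }\mathbb C,\qquad\eta W\le\tfrac\varepsilon2|Q|K\ \text{ on }\mathbb R .$$
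Let $G=\sinh+\,\varepsilon QK$, and let $\beta$ be the polynomial from Lemma 3(b). The family $\mathcal U$ of Lemma 4 is contained in $\mathcal V$. By (i) and Step 3, the assumptions of that lemma hold with $T=T_\beta$. Using the symmetry of $T_\beta$, we obtain $g\in\mathcal U$ with all its critical values in $T_\beta$.

For $r>0$ we have
$$|g(r)+g(-r)-2\varepsilon Q(r)K(r)|\le\varepsilon|Q(r)|K(r).\tag{6}$$
By (iii) and (6), both (M1) and (M2) hold. So $\mathcal M(g)=E$.

By (ii), $g$ has no finite asymptotic value. It has exponential type. Since $Q$ and $W$ vanish at $\pm ib$, we also have
$$g(\pm ib)=\sinh(\pm ib)=\pm i/2\in T_\beta.\tag{7}$$
By Lemma 3(c), $f=i\,\beta\circ g$ proves the theorem when $\lambda<1/4$.

### Step 5. The case $1/4\le\lambda<\infty$

Now $k\ge3$. The polynomial $\psi=bS_k$ is an odd increasing homeomorphism of $\mathbb R$, and its critical values are $\pm ib$. It satisfies $|\psi(z)|<\psi(|z|)$ for non-real $z$.

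The set $\psi(E)$ is a Hardy set with exponent $\lambda/k<1/4$. Let $g$ and $\beta$ be given by Steps 1–4 for this set. Since $M(\cdot,g)$ is strictly increasing, $\mathcal M(g\circ\psi)=E$. The function $g\circ\psi$ has no finite asymptotic value, and by (7) its critical values lie in $T_\beta$.

By Lemma 3(c), $f=i\,\beta\circ g\circ\psi$ has the required singular values and maximum modulus set. As $\beta$ is a polynomial, $\log M(r,f)=O(r^k)$. ∎

## 5. Proof of Theorem 1 for arbitrary sequences

We use the same scheme, with $\sinh$ replaced by a function of sufficiently fast growth. The symbols $Q,K,\mathcal V,C_0$ are defined afresh. Constants $c,C$ do not depend on $l$, $z$, $g$ or $\varepsilon$. A sequence $(\tau_l)$ is *negligible* if $\tau_l=O(t^l)$ for every $t>0$.

### Step 1. The model

Put $Q=z^4P$. Its zeros are real and have multiplicity at most $4$. So there is a nondecreasing function $A$ with
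$$A(R)^{-1}|\operatorname{Im}z|^4\le|Q(z)|\le A(R)|z|^4\qquad(|z|\le R).\tag{8}$$

Choose integers $1<l_1<l_2<\cdots$ with $2^{l_p}\ge A(e^{2+p})$. Put $d_l=1$ if $l$ is one of the $l_p$, and $d_l=l^{-2}$ otherwise. Let $R_0=0$, $R_1=1$ and $R_{l+1}=e^{d_l}R_l$ for $l\ge1$. Then
$$R_l\to\infty,\qquad R_l\le e^l,\qquad A(R_{l+1})\le C2^l.\tag{9}$$

Define
$$B_l(z)=\prod_{p=1}^l\big(1+(z/R_p)^{2^p}\big),\qquad B=\lim_{l\to\infty}B_l,\qquad H(z)=\int_0^zB,\qquad K=\sum_{l\ge1}e^{-l^2}B_l .$$
The functions $B$ and $K$ are even and entire, with nonnegative coefficients. The first factor of $B$ is $1+z^2$.

The $2^l$ zeros of the $l$th factor are said to have *level $l$*. For such a zero $a$, let $\Delta_a$ and $\Delta_a^*$ be the closed discs about $a$ of radii $10^{-l}$ and $4^{-l}$. We have $|\operatorname{Im}a|\ge2^{1-l}$, zeros of level $l$ are at least $2^{2-l}$ apart, and $R_{l+1}-R_l\ge l^{-2}>2\cdot4^{-l}$. So the discs $\Delta_a^*$ are pairwise disjoint and miss $\mathbb R$.

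Put $q_0=1$ and $q_p=\exp(-2^{p-1}/p^2)$ for $p\ge1$. Let $l\ge1$ and $R_{l-1}\le r=|z|\le R_l$. Then
$$(r/R_p)^{2^p}\ge1/q_p\quad(1\le p\le l-2),\qquad(r/R_p)^{2^p}\le q_p\quad(p\ge l+1).\tag{10}$$
For such $z$ we have three estimates:
$$rB'(r)/B(r)\le C2^l,\tag{11}$$
$$|B(z)|\ge C^{-l}B(r)\quad\text{if }z\text{ lies in the interior of no }\Delta_a,\tag{12}$$
$$K(r)\le\tau_lB(r),\quad\text{with }(\tau_l)\text{ negligible}.\tag{13}$$

For (11), the left side is at most $\sum_{p\le l}2^p+\sum_{p>l}2^pq_p$.

For (12), write $\zeta_p=(z/R_p)^{2^p}$. If $p\ne l-1,l$, then (10) gives
$$\frac{|1+\zeta_p|}{1+|\zeta_p|}\ge\frac{1-q_p}{1+q_p},$$
and the product of these bounds over all $p\ge1$ is positive. For the remaining factors, partial fractions show that $|1+v^m|$ is at least the distance from $v$ to the $m$th roots of $-1$. Thus $|1+\zeta_p|\ge(10e)^{-p}$, and we finish by using $1+|\zeta_p|\le2+|1+\zeta_p|$.

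These proofs show that (11) and (12) also hold for every partial product of $B$, with the same constants.

For (13), use $B_p(r)\le q_{l-2}B(r)$ when $p\le l-3$, and $B_p(r)\le B(r)$ otherwise.

### Step 2. A neighbourhood of $H$

Let
$$\mathcal V=\{g\text{ real entire}:|g(z)-H(z)|\le2\varepsilon|Q(z)|K(|z|)\text{ for all }z\}.$$
For $R_{l-1}<r\le R_l$ put $\delta=c2^{-l}$. If $c$ is small, then $re^{2\delta}\le R_{l+1}$, and $B(re^{2\delta})\le3B(r)$ by (11). By (8), (9) and (13), there is a negligible sequence $(\tau_l')$ such that
$$M(re^{2\delta},g-H)\le\varepsilon\tau_l'\,r^4B(r)\qquad(g\in\mathcal V).\tag{14}$$
Both $r$ and $1/\delta$ are at most $C^l$. So we can fix $\varepsilon$ so small that every $g\in\mathcal V$ has the following two properties.

* Lemma 5 applies to $g$.
* $|g'-B|<|B|$ outside the interiors of the discs $\Delta_a$. This follows from (14), Cauchy's estimate and (12).

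By Rouché's theorem, $g'$ has one simple zero $c_a$ in the interior of each $\Delta_a$, and no other zeros.

We next show that $g$ has no finite asymptotic value. Let $|z|=r=\sqrt{R_lR_{l+1}}$ and let $l\to\infty$. For this $r$, the first inequality in (10) holds for all $p\le l$, and the second for all $p>l$. By dominated convergence,
$$\prod_{p\le l}(r/R_p)^{2^p}=(1-o(1))B(r).$$
The left side is the modulus of the Taylor term of $B(z)$ of degree $2^{l+1}-2$. We integrate the Taylor series of $B$ term by term.

* This dominant term contributes to $H(z)$ a term of modulus at least $(1-o(1))2^{-l-1}rB(r)$.
* The other terms of degree at least $2^l$ contribute $o(2^{-l}rB(r))$.
* The terms of degree less than $2^l$ add up to $B_{l-1}$. They contribute at most $rB_{l-1}(r)\le q_lrB(r)$.

Together with (14), this gives, for large $l$,
$$\min_{|z|=r}|g(z)|\ge2^{-l-2}B(r)\ge2^{-l-2}/q_l .$$
The right side tends to $\infty$, so $g$ is unbounded on every curve tending to $\infty$.

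### Step 3. Corrections

Let $g\in\mathcal V$ and let $a$ have level $l$. Define the polynomial
$$\phi_a(z)=\frac1{z-c_a}\prod_{\operatorname{level}(a')\le l}\frac{c_{a'}-z}{a'},$$
and compare it with $B_l(z)=\prod_{\operatorname{level}(a')\le l}(a'-z)/a'$.

Suppose $z$ lies in the interior of no $\Delta_{a'}^*$ of level at most $l$. For $a'$ of level $p\le l$, the ratio $|c_{a'}-z|/|a'-z|$ lies between $1-(2/5)^p$ and $1+(2/5)^p$. Since $\sum2^p(2/5)^p<\infty$,
$$c|B_l(z)|\le|(z-c_a)\phi_a(z)|\le C|B_l(z)|.\tag{15}$$
For these $z$ we have $|z-c_a|\ge4^{-l}/2$, and so
$$|\phi_a(z)|\le C4^lB_l(|z|).$$
By (11), $B_l(|z|)$ varies by a uniformly bounded factor on each $\Delta^*_{a'}$. The maximum principle therefore extends the last bound to all $z$.

The polynomial $\phi_a$ has no zero in $\Delta_a^*$. The minimum principle, with (15), (12) and (11), gives
$$|\phi_a(c_a)|\ge c\min_{\partial\Delta_a^*}|B_l|\ge C^{-l}B_l(R_l)\ge C^{-l}/q_{l-1}.$$
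Also $|\operatorname{Im}c_a|\ge2^{-l}$, so $|Q(c_a)|\ge C^{-l}$ by (8) and (9).

Put $\chi_a=Q\phi_a/(Q(c_a)\phi_a(c_a))$. This function equals $1$ at $c_a$ and vanishes at every other $c_{a'}$ of level at most $l$. For a constant $C_0$ independent of $a$ and $g$,
$$|\chi_a(z)|\le C^lq_{l-1}|Q(z)|B_l(|z|)\le C_02^{-l}e^{-l^2}|Q(z)|B_l(|z|)=:w_a(z).$$

### Step 4. Rounding

List the discs $\Delta_a$ in the upper half-plane in order of nondecreasing level. The functions $\chi_a$ then satisfy assumption 3 of Lemma 4, and
$$W(z)=C_0|Q(z)|K(|z|).$$
Put $G=H+\varepsilon QK$ and $\eta=\varepsilon/(2C_0)$. Then $\mathcal U\subset\mathcal V$.

Take $\beta$ from Lemma 3(a). Lemma 4 gives $g\in\mathcal U$ with all critical values in $T_\beta$. Since $H$ is odd, (6) holds with the present $Q$ and $K$. Together with Lemma 5 this gives (M1) and (M2), so $\mathcal M(g)=E$. By Step 2, $g$ has no finite asymptotic value.

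By Lemma 3(c), $f=i\,\beta\circ g$ has critical values exactly $\pm1$, has no finite asymptotic value, and satisfies $\mathcal M(f)=E$. Here, as in Section 4, $f$ is transcendental by Theorem 2(a). ∎
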